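\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\alert}[1]{\textbf{#1}}
\newcommand{\xto}[1]{\xrightarrow{#1}}
\newcommand{\nxto}[1]{\overset{#1}{\nrightarrow}}
\newcommand{\wto}[1]{\overset{#1}{\Longrightarrow}}
\newcommand{\rec}[2]{\langle #1 \mid #2\rangle}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\Proc}{\mathbf{P}}
\newcommand{\F}{\mathrel{\mathcal{F}}}
\newcommand{\hF}{\mathrel{\widehat{\mathcal{F}}}}
\newcommand{\G}{\mathrel{\mathcal{G}}}
\newcommand{\N}{\mathrel{\mathcal{N}}}
\newcommand{\R}{\mathrel{\mathcal{R}}}
\newcommand{\Exit}{\mathrm{Exit}}
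\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Probe}{\mathrm{Probe}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\now}{\mathsf{now}}
\newcommand{\later}{\mathsf{later}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{A general congruence theorem for recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for a large class of languages and behavioural preorders, compatibility with the operators implies full precongruence for recursion. The class contains weak, delay, $\eta$- and branching bisimilarity, their rooted variants, and the simulation and decorated trace preorders. Existing rule formats for these semantics thereby yield formats for recursion, which answers a question of van Glabbeek. The implication fails once divergence is observed. We nevertheless show that rooted divergence-preserving branching bisimilarity is a full congruence for CCS, with parallel composition under unguarded recursion, provided terms do not exhaust the supply of names. Under this proviso, this proves a conjecture of van Glabbeek, Luttik and Spaninks.
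\end{abstract}

\section{Introduction}

Since the GSOS and tyft/tyxt formats~\cite{BIM,GV}, the standard way of showing that the operators of a language preserve a behavioural preorder has been to inspect their rules. Formats were later found for decorated traces~\cite{BFG}, for weak and branching bisimilarity~\cite{cool,FGW,FG}, and for divergence-preserving semantics~\cite{FGL}. Van Glabbeek~\cite{vG17} added recursion to the picture. He proved that strong bisimilarity is a \alert{full congruence} for tyft/tyxt languages: replacing the bodies of a recursive specification with equivalent open terms yields an equivalent process.

Beyond strong bisimilarity, two problems have remained open.
\begin{itemize}
\item Van Glabbeek~\cite[\S I]{vG17} asks for congruence formats for recursion for other equivalences and preorders, and for weak versions of bisimilarity.
\item Van Glabbeek, Luttik and Spaninks~\cite[\S 1]{GLS} conjecture that rooted divergence-preserving branching bisimilarity is a full congruence for CCS, with parallel composition in the scope of recursion.
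\end{itemize}

In this paper, we answer the first question, and prove the conjecture for CCS with infinitely many names and finite restrictions and relabellings. Our starting point is an idea that Hirschowitz and Lafont~\cite{HL}, following Bernstein~\cite{Bernstein}, developed for languages with programs as labels. They use \alert{flexible} simulations, in which labels are related rather than equal, and show that rules preserve such simulations when their premises can be attached one transition at a time.

We work with languages whose rules have this shape. They may use lookahead and unguarded recursion. Each rule has finitely many positive premises, and negative premises are allowed if they are stratified by actions, or if the language is guarded GSOS.

We call a preorder \alert{observable} when it can be built in stages from finite experiments and negation. Most semantics that ignore infinite runs are of this kind.

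Our first result (Theorem~\ref{thm:main}) is that an observable preorder is a full precongruence as soon as the operators preserve it, subject to a side condition when there are negative premises. The theorem does not ask why the operators preserve the preorder, so it combines with the known formats (Corollary~\ref{cor:formats}). It does not extend to divergence (Proposition~\ref{prop:counter}). Our second result (Theorem~\ref{thm:div}) handles divergence for a narrower format, which contains CCS.

\subsection*{Related work}

The closest results are van Glabbeek's. Besides strong bisimilarity~\cite{vG17}, he treats simulation and ready simulation for guarded recursion without lookahead~\cite{vG25}, and leaves weak equivalences for future work. For the semantics they cover, these papers allow some rules that we do not, e.g., with infinitely many positive premises. For weak semantics, full congruence has been proved one language at a time~\cite{Milner,RG,Li}.

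The result of~\cite{GLS} concerns prefixing, choice and recursion. Sun, Jansen, Liu and Zhang~\cite{SJLZ} cover all CCS operators, but only weakly guarded recursion. Our counterexample adapts Levy's example for McCarthy's amb~\cite{Levy}.

Several ingredients of the proofs are classical. The flexible closure is essentially Lassen's substitutive context closure~\cite{Lassen}, a relative of Howe's construction~\cite{Howe}. Lemma~\ref{lem:cell} is an elementary form of the cellularity argument of~\cite{HL}, and is close to the ruloids of~\cite{BIM,BFG}. Appendix~\ref{app:div} starts from Milner's relation for recursion~\cite{Milner}, and its use of fresh actions recalls Sangiorgi's triggers~\cite{Sangiorgi}.

\subsection*{Plan}

Section~\ref{s:overview} explains the ideas, and \S\ref{s:ccs} presents the case of CCS. Languages are defined in~\S\ref{s:lang} and observable preorders in~\S\ref{s:obs}. The results are stated in~\S\ref{s:results}, and \S\ref{s:conclu} lists what is left open. The two main proofs are in the appendices.

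\subsection*{Prerequisites and notations}

Transition systems are labelled in a set $A$ of actions containing $\tau$. We write $p \nxto{a}$ when $p$ has no $a$-transition, $\Rightarrow$ and $\Rightarrow^+$ for the reflexive-transitive and transitive closures of $\xto{\tau}$, and $\wto{a}$ for ${\Rightarrow}{\xto{a}}{\Rightarrow}$. For a set $U$ of states, $\dia{a}U$ is the set of states with an $a$-transition into $U$, and $\dia{\varepsilon}U = \bigcup_n \dia{\tau}^n U$. Relations are composed from left to right by ``;'' and are extended pointwise to maps. A \alert{functional bisimulation} is a map between transition systems whose graph is a strong bisimulation.

\section{Overview}\label{s:overview}

\subsection{Flexible simulation}

Let $p = \mu X.E$ and $q = \mu X.F$, and suppose that $E(r) \sqsubseteq F(r)$ for all processes $r$. If we view $r$ as a label, this hypothesis compares $E$ and $F$ on equal labels. Unfolding, however, leads to $E(p)$ and $F(q)$, whose labels are merely related. This is the mismatch addressed in~\cite{HL}, and accordingly we close $\sqsubseteq$ under substitution of related terms.

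\subsection{Letting the source vary}

One would normally go on to show that the closure is a simulation of the kind that defines $\sqsubseteq$. That step depends on both the preorder and the format. We avoid it by making the source flexible too. We show that each finite tree of transitions from $p$ is matched, step for step, from some process $q' \sqsubseteq q$, which may depend on the tree. Above, one may think of $q'$ as $E(E(\cdots E(q)))$. Any property that is witnessed by finite trees and preserved by $\sqsubseteq$ then passes from $p$ to $q'$, hence to $q$. Negation is handled by applying the same argument to the converse preorder.

\subsection{Divergence}

Divergence has no finite witness, and a proof up to a weak equivalence may lose a $\tau$-step at each round. To prevent this, we replace each body $t$ with
\[ m(t) \;=\; t + c.(t + d.0), \]
for fresh actions $c$ and $d$. An observer may now flag a pending recursive call by playing $c$, and can tell that the call has fired because $d$ is gone. If a silent step fires a call without changing the equivalence class, then every equivalent state must perform a real silent step back to that class. Repeating this gives a divergence.

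\section{A concrete example}\label{s:ccs}

Fix an infinite set of names, and let the actions be names, co-names and $\tau$. The terms of CCS are
\[ t \;::=\; X \;\mid\; 0 \;\mid\; a.t \;\mid\; t+t \;\mid\; (t\,|\,t) \;\mid\; t\backslash L \;\mid\; \varphi(t) \;\mid\; \mu X.t, \]
where $L$ is a finite set of names and the relabelling $\varphi$ moves finitely many names. The rules are Milner's~\cite{Milner}, and recursion need not be guarded.

\begin{definition}
Consider an equivalence relation on the states of a transition system, and classes $K$ and $K'$. For $(a,K') \neq (\tau,K)$, let $\Exit(K,a,K')$ consist of all $p \in K$ that reach, by $\tau$-transitions inside $K$, a state with an $a$-transition into $K'$. Let $\Div(K)$ consist of all $p \in K$ with an infinite $\tau$-path inside $K$.

The relation is \alert{consistent} when each $\Exit(K,a,K')$ is $\emptyset$ or $K$, and \alert{fully consistent} when so is each $\Div(K)$ in addition.
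\end{definition}

There is a largest fully consistent equivalence, \alert{divergence-preserving branching bisimilarity}, which we denote by $\simeq$. It agrees with the usual relational definition~\cite{GW,GLT}. Its \alert{rooted} variant $p \approx q$ holds when each $p \xto{a} p'$ is matched by some $q \xto{a} q' \simeq p'$, and conversely. We have ${\approx} \subseteq {\simeq}$, and functional bisimulations preserve and reflect both relations. Open terms are compared through all their closed instances.

\begin{theorem}\label{thm:ccs}
The relation $\approx$ is preserved by all constructs of CCS, including $\mu X$.
\end{theorem}

We derive this from a more general result in~\S\ref{ss:div}.

\section{Languages in the abstract}\label{s:lang}

\subsection{Terms and rules}

Fix an infinite regular cardinal $\kappa$ (for instance $\aleph_0$), a set of $\kappa$ variables, and a signature with arities below $\kappa$. Terms are generated by
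\[ t \;::=\; x \;\mid\; f(\vec t\,) \;\mid\; \rec{X}{S}. \]
Here the \alert{specification} $S = (S_Y)_{Y \in W}$ is a family of terms indexed by a set $W$ of fewer than $\kappa$ variables, and $X \in W$. The variables in $W$ are bound, and terms are taken up to renaming of bound variables. The \alert{unfolding} of $\rec{X}{S}$ is $S_X[Y \mapsto \rec{Y}{S}]_{Y \in W}$. We write $\mu X.S_X$ when $W = \{X\}$.

\begin{definition}
A \alert{cellular rule} has the form
\[
\frac{t_1 \xto{a_1} y_1 \quad \cdots \quad t_n \xto{a_n} y_n \qquad (u_j \nxto{b_j})_{j \in J}}{f(\vec x) \xto{a} r},
\]
where $n$ is finite, all terms are recursion-free, the variables $\vec x, y_1,\dots,y_n$ are distinct, no other variable occurs, and $t_k$ uses only $\vec x, y_1,\dots,y_{k-1}$.
\end{definition}

These are the pure ntyft rules~\cite{Groote} with finitely many positive premises.

\begin{definition}\label{def:lang}
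A \alert{language} consists of a signature, a set of cellular rules, and a set of \alert{admissible} terms. The latter contains the variables, is closed under operators, subterms and substitution, and contains every $\rec{Y}{S}$ if it contains $\rec{X}{S}$. Its closed elements form the set $\Proc$ of \alert{processes}. We require one of the following conditions.
\begin{itemize}
\item[(S)] Actions have ordinal ranks such that, in each rule, the $a_k$ have rank at most that of $a$, and the $b_j$ have strictly smaller rank.
\item[(G)] The source of each premise is one of the $x_i$, in which case we call the $i$th argument of $f$ \alert{tested}. Moreover, there is no infinite sequence of processes in which each is the unfolding or a tested argument of the previous one.
\end{itemize}
The \alert{critical} actions are the labels of negative premises in case (S), and all actions in case (G).
\end{definition}

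From now on, terms are admissible. We add the usual rule, by which a recursive process inherits the transitions of its unfolding. There is then a unique transition relation on $\Proc$ whose transitions are exactly those with a finite derivation in which all negative premises hold. It is defined by induction on ranks in case (S), and by well-founded induction on processes in case (G).

\begin{example}
Positive cellular rules satisfy (S), with all terms admissible and no critical action. This covers CCS. Condition (G) describes GSOS languages with guarded recursion.
\end{example}

\subsection{Full precongruences}

The \alert{compatible refinement} $\widehat{\mathcal R}$ of a relation $\mathcal R$ on terms relates
\begin{itemize}
\item each variable to itself,
\item $f(\vec t\,)$ to $f(\vec u)$ when $t_i \R u_i$ for all $i$, and
\item $\rec{X}{S}$ to $\rec{X}{S'}$ when $S_Y \R S'_Y$ for all $Y$.
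\end{itemize}
The relation is \alert{compatible} when $\widehat{\mathcal R} \subseteq \mathcal R$. A relation on processes is \alert{preserved by the operators} when it is closed under the second clause.

\begin{definition}[{\cite{vG17}}]
For a preorder $\sqsubseteq$ on $\Proc$, let $t \sqsubseteq^\circ u$ mean that $t[\sigma] \sqsubseteq u[\sigma]$ for all closed substitutions $\sigma$. The preorder is a \alert{full precongruence} when $\sqsubseteq^\circ$ is compatible.
\end{definition}

A full precongruence is in particular \alert{lean}: $\sigma \sqsubseteq \sigma'$ implies $t[\sigma] \sqsubseteq t[\sigma']$.

\section{Observable preorders}\label{s:obs}

\begin{definition}\label{def:obs}
The \alert{tests} over a family $\mathcal A$ of subsets of $\Proc$ form the least family that contains $\mathcal A$ and $\Proc$ and is closed under binary intersections, arbitrary unions, and each $\dia{a}$.

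The \alert{observables} of a preorder $\sqsubseteq$ form the least family $\mathcal O$ that contains every upward closed set $U$ such that
\begin{enumerate}
\item $U$ is a test over $\mathcal O$, or
\item the complement of $U$ is a test over the complements of members of $\mathcal O$.
\end{enumerate}
The preorder is \alert{observable} when, for all $p \not\sqsubseteq q$, some observable contains $p$ but not $q$.
\end{definition}

Let us call a set \alert{two-sided} when both it and its complement are observables.

\begin{lemma}\label{lem:obs}\leavevmode
\begin{enumerate}
\item Observables are closed under arbitrary unions and intersections.
\item A test over two-sided sets that is upward and downward closed is two-sided.
\item Observable preorders are closed under converse and intersection.
\item An observable preorder relates any two processes with the same outgoing transitions.
\end{enumerate}
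\end{lemma}
\begin{proof}
Points (i) and (ii) follow directly from the two clauses of Definition~\ref{def:obs}. For (iii), by induction, an observable of $\sqsubseteq$ is an observable of any finer preorder, and its complement is an observable of $\sqsupseteq$. For (iv), the sets that do not separate two such processes include every $\dia{a}U$ and are closed under all Boolean operations.
\end{proof}

\begin{proposition}\label{prop:spectrum}
The following preorders are observable, and so are their converses and the equivalences they induce:
\begin{enumerate}
\item the trace and simulation preorders, and their weak and completed variants;
\item the failure, readiness, failure trace, ready trace and ready simulation preorders;
\item the possible futures and $n$-nested simulation preorders;
\item inclusion of weak traces and stable failures, between processes that agree on having a $\tau$-transition;
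\item strong bisimilarity, and weak, delay, $\eta$- and branching bisimilarity, rooted or not.
\end{enumerate}
\end{proposition}
\begin{proof}
Traces are finite here. We use the standard characterisations of these preorders by preservation of modal formulas, with arbitrary conjunctions~\cite{vG01,GV,FGW,FG}. The sets defined by these formulas are thus upward closed.

(i) The sets are generated from $\Proc$ by strong or weak diamonds and, for simulation, intersections. They are observables by induction. The completed variants add the set of deadlocked processes, whose complement is the test $\bigcup_a \dia{a}\Proc$.

(ii) Related processes enable the same actions, so all Boolean combinations of the sets $\dia{a}\Proc$ are two-sided. Decorated traces are tests over these, and ready simulation is treated as in (i).

(iii) For possible futures, related processes have the same traces. Hence the set of processes with a given trace set is two-sided, and a possible future is a test over it. The $(n+1)$-nested simulation preorder preserves and reflects all formulas of level at most $n$, which are therefore two-sided by induction. Level $n+1$ is generated from their negations as in (i).

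(iv) If $p$ refuses $\tau$ and a set $D$ of actions, and $p \sqsubseteq q$, then $q$ is stable and has the stable failure $(\varepsilon,D)$. So refusing $D \cup \{\tau\}$ is upward closed, and its complement is a test. Stable failures are tests over such sets, and $\dia{\tau}\Proc$ is two-sided.

(v) Each logic is generated by intersections, complement, and operations composed of $\dia{a}$, $\dia{\varepsilon}$, $\cup$ and $\cap$, such as $(U,V) \mapsto \dia{\varepsilon}(U \cap \dia{a}V)$. The rooted logics add one more layer of such operations. Every generated set is invariant under the equivalence, hence two-sided by induction and Lemma~\ref{lem:obs}.
\end{proof}

\section{Congruence for recursion}\label{s:results}

\subsection{From operators to recursion}

A relation on processes \alert{respects} an action $b$ when related processes agree on having a $b$-transition.

\begin{theorem}\label{thm:main}
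In any language, let $\sqsubseteq$ be an observable preorder that respects the critical actions. Then $\sqsubseteq$ is a full precongruence iff it is preserved by the operators.
\end{theorem}
\begin{proof}
This is the subject of Appendix~\ref{app:main}.
\end{proof}

\subsection{Rule formats}

Existing formats concern recursion-free languages. Given a language $\mathcal L$, let $\mathcal L^\flat$ be the recursion-free language with the same operators and rules, plus a constant $\underline p$ for each process $p$ and an axiom $\underline p \xto{a} \underline q$ for each transition $p \xto{a} q$.

\begin{corollary}\label{cor:formats}
Let $\sqsubseteq$ be one of the preorders of Proposition~\ref{prop:spectrum}, respecting the critical actions. If it is preserved by the operators of $\mathcal L^\flat$, then it is a full precongruence for $\mathcal L$.
\end{corollary}
\begin{proof}
Let $h$ replace each $\underline p$ with $p$. We claim that $h$ preserves and lifts transitions, i.e., is a functional bisimulation. At constants this holds by definition. At $f(\vec u)$, a transition on either side comes from a rule for $f$. We transfer its positive premises in order, and its negative premises by the opposite half of the claim. The induction is on the rank of the label and then on the derivation in case (S), and on the term in case (G).

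Thus $h$ preserves and reflects modal formulas, hence $\sqsubseteq$. If $\vec p \sqsubseteq \vec q$, then $f(\underline{\vec p}) \sqsubseteq f(\underline{\vec q})$, so $f(\vec p) \sqsubseteq f(\vec q)$. Theorem~\ref{thm:main} applies.
\end{proof}

The specification $\mathcal L^\flat$ is stratified, hence complete. Its new axioms have neither premises nor variables, so none of the formats below constrains them. For languages in the sense of Definition~\ref{def:lang}, the following are therefore full, and hence lean, (pre)congruence formats for recursion:
\begin{itemize}
\item the ready trace, readiness and failure trace formats of~\cite{BFG}, for the preorders of the same names, and the last one also for failures;
\item the rooted branching and rooted $\eta$-bisimulation formats of~\cite{FGW};
\item the cool formats of~\cite{cool}, for weak, delay, $\eta$- and branching bisimilarity and their rooted variants.
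\end{itemize}
The side condition is automatic: the semantics in the first two items respect all actions, and the rules in the third are positive.

\subsection{Preservation of divergence}\label{ss:div}

\begin{definition}
An operator $f$ of finite arity is \alert{static} when it satisfies two conditions. First, its rules have the form
\[
\frac{(x_i \xto{a_i} y_i)_{i \in I}}{f(\vec x) \xto{a} f(\vec z)},
\qquad \text{where $z_i = y_i$ for $i \in I$, and $z_i = x_i$ otherwise.}
\]
Such a rule \alert{forwards} $a$ when $I = \{i\}$ and $a_i = a$. Second, its rules with a $\tau$-premise are exactly the rules forwarding $\tau$, one for each argument.

A \alert{static language} has all prefixes $a.{-}$, some sums including $0$ and $+$, with their usual rules, and any set of static operators. All terms are admissible.
\end{definition}

Parallel composition, restriction and relabelling in CCS are static, as are parallel composition and hiding in CSP.

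\begin{definition}\label{def:room}
Let $B \subseteq A$ contain $\tau$, and let $c$ and $d$ be distinct actions outside $B$. The \alert{neutral} operators are the sums, the prefixes in $B$, and the static operators whose rules with all premises labelled in $B \cup \{c,d\}$ consist of
\begin{itemize}
\item the rules forwarding $c$ and $d$, for every argument, and
\item rules labelled entirely in $B$.
\end{itemize}
Two specifications \alert{leave room for a probe} when, for some $B$, $c$ and $d$, all their operators are neutral.
\end{definition}

\begin{theorem}\label{thm:div}
In a static language, $\approx$ is preserved by the operators. Furthermore, let $S$ and $S'$ be specifications indexed by $W$, with free variables in $W$, that leave room for a probe. If $S_Y \approx^\circ S'_Y$ for all $Y \in W$, then $\rec{X}{S} \approx \rec{X}{S'}$.
\end{theorem}
\begin{proof}
This is the subject of Appendix~\ref{app:div}.
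\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ccs}]
Let $t \approx^\circ u$. By taking closed instances of the other variables, we may assume that only $X$ is free. Choose names $c$ and $d$ such that neither they nor their co-names occur in a prefix or restriction of $t$ or $u$, and each relabelling in $t$ or $u$ fixes them and sends no other action to them. With $B = A \setminus \{c,\bar c,d,\bar d\}$, all operators of $t$ and $u$ are neutral, so Theorem~\ref{thm:div} gives $\mu X.t \approx \mu X.u$.
\end{proof}

The same proof allows infinite sums, specifications, restrictions and relabellings, as long as two such names exist. Some restriction on the language is needed, however.

\begin{proposition}\label{prop:counter}
Fix an action $a \neq \tau$, and extend CCS with three unary operators:
\[
\frac{}{\cut(x) \xto{\tau} 0}
\quad\;
\frac{x \xto{\tau} y}{\cut(x) \xto{\tau} \cut(y)}
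\quad\;
\frac{x \xto{a} y}{\now(x) \xto{a} \cut(y)}
\quad\;
\frac{x \xto{a} y}{\later(x) \xto{\tau} \cut(y)}.
\]
Then $\approx$ is preserved by the operators, but is not a full congruence.
\end{proposition}
\begin{proof}
Say that a process diverges when it has an infinite $\tau$-path. This is invariant under $\simeq$ (Lemma~\ref{lem:lift}). The processes $0$, $\cut(p)$ and $\later(p)$ form a subsystem with only $\tau$-transitions, in which every state can reach a deadlock. Its partition into divergent and non-divergent states is therefore fully consistent. Since $\cut(p)$ diverges iff $p$ does, $\cut$ preserves $\simeq$. By inspection of the rules, the three new operators then preserve $\approx$. So do the others, by Lemma~\ref{lem:static}.

Now let
\[ F = a.0 + \now(X) \qquad\text{and}\qquad E = F + a.\later(X). \]
If $\later(p)$ does not diverge, then $\later(p) \simeq 0$. Otherwise there is $p \xto{a} p'$ with $\cut(p')$ divergent, and $\now(p) \xto{a} \cut(p') \simeq \later(p)$. Hence $E \approx^\circ F$.

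The $a$-derivatives of $\mu X.F$ are the processes $\cut^n(0)$, none of which diverges. But $e = \mu X.E$ has the run
\[ e \xto{a} \later(e) \xto{\tau} \cut(\later(e)) \xto{\tau} \cut(\cut(\later(e))) \xto{\tau} \cdots. \qedhere \]
\end{proof}

\section{Conclusion and perspectives}\label{s:conclu}

For observable preorders, congruence for recursion reduces to congruence for operators. For divergence-preserving branching bisimilarity this reduction is false, but full congruence holds in static languages with fresh actions.

We have not treated rules with infinitely many positive premises, nor negative premises beyond conditions (S) and (G). We also do not know whether Theorem~\ref{thm:ccs} extends to specifications that leave no two names fresh, for instance because they restrict the whole alphabet.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

A full precongruence is clearly preserved by the operators. For the converse, fix an observable preorder $\sqsubseteq$ that respects the critical actions and is preserved by the operators. By Lemma~\ref{lem:obs}, it relates each recursive process and its unfolding in both directions, and $\sqsupseteq$ satisfies the same hypotheses.

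\subsection{Flexible closure: basic properties}

\begin{definition}
A relation $\mathcal R$ on terms is \alert{flexible} when $t \R u$ and $\sigma \R \sigma'$ imply $t[\sigma] \R u[\sigma']$. The \alert{flexible closure} $\mathcal F$ of $\sqsubseteq$ is the least compatible, flexible relation containing $\sqsubseteq^\circ$.
\end{definition}

This relation is reflexive, and the flexible closure of $\sqsupseteq$ is its converse. It also has the characteristic property of Howe's construction.

\begin{lemma}\label{lem:howe}
If $t \F u$, then $t \hF v \sqsubseteq^\circ u$ for some $v$. If $t$ and $u$ are closed, then $v$ may be chosen closed.
\end{lemma}
\begin{proof}
Let $\mathcal G = \mathcal F \cap (\widehat{\mathcal F};{\sqsubseteq^\circ})$. It contains $\sqsubseteq^\circ$ because $\widehat{\mathcal F}$ is reflexive, and it is compatible because $\widehat{\mathcal G} \subseteq \widehat{\mathcal F} \subseteq \mathcal G$.

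For flexibility, let $t \G u$, with witness $v$, and let $\sigma \G \sigma'$. Then $t[\sigma] \F u[\sigma']$ and $v[\sigma'] \sqsubseteq^\circ u[\sigma']$. If $t$ is a variable $x$, then $v = x$, and $\sigma(x) \hF w \sqsubseteq^\circ \sigma'(x) \sqsubseteq^\circ u[\sigma']$ for some $w$. Otherwise, choosing bound variables fresh and applying flexibility of $\mathcal F$ to the immediate subterms, we get $t[\sigma] \hF v[\sigma']$. Thus $\mathcal G = \mathcal F$.

The last claim follows from the second case, taking for $\sigma = \sigma'$ any closed substitution.
\end{proof}

\subsection{Cellular decomposition}

\begin{definition}
A \alert{forest} is a labelled graph whose nodes are variables, obtained from fewer than $\kappa$ isolated \alert{roots} by finitely many times attaching an edge $x \xto{a} y$ with $y$ new. An \alert{extension} of a forest attaches further edges in this way. A \alert{valuation} $\rho$ maps the nodes to processes so that edges become transitions. An \alert{experiment} is a valuation of a forest with one root, and it \alert{starts at} the value of that root.

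The \alert{weight} of a transition is the least number of rule instances in a derivation of it. The weight $|\rho|$ of a valuation is the sum of the weights of its edges.
\end{definition}

Call a set $C$ of actions \alert{closed} when each rule with conclusion labelled in $C$ has its positive premises labelled in $C$. A relation on processes is \alert{$C$-safe} when it is preserved by the operators and respects the labels of the negative premises of those rules.

The next lemma says that a transition of a recursion-free context survives when the processes plugged into it are replaced with related ones.

\begin{lemma}\label{lem:cell}
Let $C$ be closed and $\mathcal R$ be $C$-safe. Let $\rho$ be a valuation of $\Gamma$, let $t$ be a recursion-free term over the nodes of $\Gamma$, and let $t[\rho] \xto{a} p'$ have weight $w$, with $a \in C$. Then there exist an extension $\Gamma'$ of $\Gamma$ by edges labelled in $C$, a valuation $\rho'$ of $\Gamma'$ extending $\rho$, and a recursion-free term $t'$ over $\Gamma'$ such that
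\begin{enumerate}
\item $t'[\rho'] = p'$;
\item $|\rho'| \leq |\rho| + w$, strictly so unless $t$ is a variable;
\item $t[\nu] \xto{a} t'[\nu]$ for every valuation $\nu$ of $\Gamma'$ with $\rho' \R \nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on $w$. If $t$ is a variable $x$, attach $x \xto{a} y$ and put $\rho'(y) = p'$ and $t' = y$.

Let $t = f(\vec s)$. A minimal derivation ends with a rule for $f$, with premises $t_k \xto{a_k} y_k$ and $u_j \nxto{b_j}$ and target $r$, instantiated by some $\sigma$. The weights of the instantiated positive premises add up to $w-1$.

We build a substitution $\theta$ by recursion-free terms whose value under the current valuation is $\sigma$. Start with $\theta(x_i) = s_i$. For $k = 1,\dots,n$ in turn, the term $t_k[\theta]$ is defined and has value $t_k[\sigma]$. Apply the induction hypothesis to it and to $t_k[\sigma] \xto{a_k} \sigma(y_k)$. This extends the forest and the valuation, and yields a term, which we take as $\theta(y_k)$. Finally, put $t' = r[\theta]$. Points (i) and (ii) hold by construction.

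For (iii), the induction hypothesis gives $t_k[\theta][\nu] \xto{a_k} \theta(y_k)[\nu]$ for all $k$. Since the operators preserve $\mathcal R$, we have $u_j[\sigma] = u_j[\theta][\rho'] \R u_j[\theta][\nu]$, hence $u_j[\theta][\nu] \nxto{b_j}$ by safety. The same rule thus derives $t[\nu] \xto{a} t'[\nu]$.
\end{proof}

\subsection{The key lemma}

Let $\mathcal N$ be the composite ${\sqsubseteq};\mathcal F$ on processes. It contains the closed part of $\mathcal F$, is preserved by the operators, and satisfies ${\sqsubseteq};\mathcal N \subseteq \mathcal N$.

\begin{lemma}\label{lem:key}
Let $C$ be closed and suppose that $\mathcal N$ is $C$-safe. Let $p \F q$ be processes, and let $e$ be an experiment labelled in $C$ that starts at $p$. Then there is an experiment $e'$ on the same tree, starting at some $q' \sqsubseteq q$, such that $e \N e'$.
\end{lemma}
\begin{proof}
By induction on $|e|$. If there is no edge, take $q' = q$. Otherwise some edge leaves the root. By Lemma~\ref{lem:howe}, $p \hF v \sqsubseteq q$ for some process $v$, and there are two cases.

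\emph{Recursion.} Here $p = \rec{X}{S}$ and $v = \rec{X}{S'}$, with $S_Y \F S'_Y$ for all $Y$. By compatibility $\rec{Y}{S} \F \rec{Y}{S'}$, so by flexibility the unfoldings $p_0$ and $v_0$ of $p$ and $v$ satisfy $p_0 \F v_0$. Changing the value of the root of $e$ to $p_0$ gives an experiment $e_0$ of smaller weight. By induction, $e_0 \N e'$ for some $e'$ starting at $q' \sqsubseteq v_0 \sqsubseteq v \sqsubseteq q$. At the root we have $p \sqsubseteq p_0 \N q'$, so $e \N e'$.

\emph{Operator.} Here $p = f(\vec p)$ and $v = f(\vec q)$, with $p_i \F q_i$ for all $i$. Start from the forest with roots $\vec x$ and no edges, valued by $x_i \mapsto p_i$, and assign the term $f(\vec x)$ to the root of $e$. Apply Lemma~\ref{lem:cell} to each edge of $e$ in turn, going away from the root. We obtain a forest $\Gamma$ labelled in $C$, a valuation $\rho$, and a recursion-free term $t_z$ for each node $z$ of $e$, such that:
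\begin{itemize}
\item $t_z[\rho] = e(z)$;
\item $|\rho| < |e|$, because $f(\vec x)$ is not a variable;
\item $z \mapsto t_z[\nu]$ is an experiment for every valuation $\nu$ of $\Gamma$ with $\rho \N \nu$.
\end{itemize}
The restriction of $\rho$ to the tree rooted at $x_i$ is an experiment starting at $p_i$, of weight less than $|e|$. Applying the induction hypothesis to each of them yields a valuation $\nu$ with $\rho \N \nu$ and $\nu(x_i) \sqsubseteq q_i$. Put $e'(z) = t_z[\nu]$. Since the operators preserve $\mathcal N$ and $\sqsubseteq$, we have $e \N e'$, and $e'$ starts at $f(\vec x)[\nu] \sqsubseteq f(\vec q) \sqsubseteq q$.
\end{proof}

\begin{lemma}\label{lem:safe}
On processes, $\mathcal F$ respects the critical actions. Hence $\mathcal N$ is $A$-safe.
\end{lemma}
\begin{proof}
In case (S), we use induction on the rank of the critical action $b$. The set $C$ of actions of at most that rank is closed, and $\mathcal N$ is $C$-safe by the induction hypothesis. If $p \F q$ and $p$ has a $b$-transition, then by Lemma~\ref{lem:key} so does some $q' \sqsubseteq q$, and hence so does $q$. The same argument for $\sqsupseteq$ gives the converse.

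In case (G), let $p \hF v \sqsubseteq q$ and use well-founded induction on $p$. If $p$ and $v$ are recursive, their unfoldings are related by $\mathcal F$, so they enable the same actions. Otherwise, corresponding tested arguments enable the same actions, so the same rules apply to $p$ and $v$. In both cases $p$, $v$ and $q$ enable the same actions.
\end{proof}

\subsection{Preservation of observables}

\begin{lemma}\label{lem:test}
Let $U$ be a test over sets that are upward closed for $\sqsubseteq$ and $\mathcal F$. If $U$ is upward closed for $\sqsubseteq$, then it is so for $\mathcal F$.
\end{lemma}
\begin{proof}
For every test $V$ over these sets and every $p \in V$, there is an experiment $e$ starting at $p$ such that all $e'$ with $e \N e'$ start in $V$. This follows by induction on $V$. For a generator or $\Proc$, take a single node. For a union, choose a member containing $p$. For an intersection, glue two experiments at their roots. For $\dia{a}$, add an edge in front.

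Now let $p \in U$ and $p \F q$, and take such an $e$ for $U$. By Lemmas~\ref{lem:key} and~\ref{lem:safe}, some $q' \sqsubseteq q$ lies in $U$, hence so does $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the family of sets that are upward closed for both $\sqsubseteq$ and $\mathcal F$. It is closed under clause (i) of Definition~\ref{def:obs} by Lemma~\ref{lem:test}, and under clause (ii) by the same lemma for $\sqsupseteq$. It thus contains all observables. As $\sqsubseteq$ is observable, $p \F q$ implies $p \sqsubseteq q$ for all processes.

If $t \F u$ and $\sigma$ is closed, then $t[\sigma] \F u[\sigma]$, so $t[\sigma] \sqsubseteq u[\sigma]$. Hence ${\sqsubseteq^\circ} = \mathcal F$, which is compatible.
\end{proof}

\section{Proof of Theorem~\ref{thm:div}}\label{app:div}

\subsection{Basic properties of $\simeq$}

Call a transition \alert{inert} when it is a $\tau$-transition between $\simeq$-equivalent states.

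\begin{lemma}\label{lem:lift}
Let $p \simeq q$. For any path from $p$, there is a path from $q$ whose non-inert transitions have the same labels and connect the same $\simeq$-classes, in the same order. It is infinite iff the given path is.
\end{lemma}
\begin{proof}
Match the non-inert transitions one at a time by consistency, and an infinite inert tail by full consistency.
\end{proof}

In particular, for any equivalence containing $\simeq$, the sets $\Exit$ and $\Div$ are unions of $\simeq$-classes.

The following is known~\cite{FGL}; we include the short argument.

\begin{lemma}\label{lem:static}
In any language, static operators preserve $\simeq$. Prefixes, sums and static operators preserve $\approx$.
\end{lemma}
\begin{proof}
Let $f$ be static and fix an argument $i$. Consider the equivalence generated by $\simeq$ and the pairs $(f(\vec p),f(\vec q))$ with $p_i \simeq q_i$ and $p_j = q_j$ for $j \neq i$. A transition of $f(\vec p)$ is answered from $f(\vec q)$ as follows.
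\begin{itemize}
\item If it does not involve $p_i$, use the same rule.
\item If it uses a non-inert transition of $p_i$, forward inert transitions of $q_i$ and then use the same rule.
\item Otherwise it forwards an inert transition of $p_i$, and needs no answer.
\end{itemize}
Each case leads to another generating pair, and forwarding inert transitions does not change the class. An infinite tail of transitions of the third kind is answered by forwarding an infinite inert path. So no set $\Exit$ or $\Div$ separates a generating pair, and the equivalence is fully consistent. As $f$ has finite arity, it preserves $\simeq$. The claims about $\approx$ follow by matching initial transitions rule by rule.
\end{proof}

\subsection{Probes}

Fix $S$ and $S'$ as in the theorem, and $B$, $c$, $d$ as in Definition~\ref{def:room}. With $m(t) = t + c.(t + d.0)$, put
\[
\hat S_Y = m(S_Y), \qquad \hat S'_Y = m(S'_Y), \qquad P(Y) = \rec{Y}{\hat S}, \qquad Q(Y) = \rec{Y}{\hat S'}.
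\]
By Lemma~\ref{lem:static}, $\hat S_Y \approx^\circ \hat S'_Y$.

A \alert{template} is a term with free variables in $W$. We extend the transition relation to templates by letting each $Y \in W$ inherit the transitions of $\hat S_Y$. This changes nothing on processes. By induction on derivations, $t \mapsto t[P]$ is a functional bisimulation.

A term is \alert{probed} when it is built from variables by neutral operators, recursion and $m$. Probed terms are closed under substitution, hence under unfolding.

\begin{lemma}\label{lem:probe}
Let $t$ be a probed template.
\begin{enumerate}
\item Each transition of $t$ is labelled in $B \cup \{c\}$, and those labelled in $B$ have probed targets.
\item If $t \xto{c} r$, then $r$ has a $d$-transition, and all its transitions are labelled in $B \cup \{c,d\}$.
\item If $t \xto{c} r \xto{a} r'$ with $a \in B$, then $t \xto{a} r'$ or $t \xto{a}\xto{c} r'$.
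\item If $t \wto{c} t'$ and $t' \nxto{d}$, then $t \Rightarrow^+ t'$ and $t'$ is probed.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (i), (ii) and (iii) in turn, by induction on the derivation of the transition from $t$. When that transition is inherited from a probed summand, an unfolding, or some $\hat S_Y$, the induction hypothesis applies directly. Prefixes are immediate. Two cases remain.

The first is $t = m(u) \xto{c} u + d.0$. The transitions of the target are the $d$-transition and those of $u$, and the latter are also transitions of $t$. This gives all three points.

The second is $t = f(\vec t\,)$, with $f$ static and neutral. The premises are labelled in $B \cup \{c\}$ by induction, so the rule forwards $c$ or is labelled entirely in $B$. This gives (i). If it forwards $t_i \xto{c} r_i$, then $r$ is $t$ with $r_i$ in place of $t_i$, and (ii) follows by induction and neutrality.

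For (iii), the rule deriving $r \xto{a} r'$ has its premises in $B \cup \{c,d\}$ and its conclusion in $B$, so it is labelled entirely in $B$. If it has no premise on argument $i$, apply it to $t$ and then forward $c$. Otherwise it has a premise $r_i \xto{a_i} r'_i$, and by induction $t_i \xto{a_i} r'_i$ or $t_i \xto{a_i}\xto{c} r'_i$. Apply the rule to $t$ using this $a_i$-transition, and in the second alternative forward $c$ afterwards.

For (iv), use induction on the number of $\tau$-transitions after $c$. The source of the $c$-transition is probed by (i), so this number is positive by (ii). Apply (iii) to the first of them. Either $c$ disappears, leaving a nonempty $\tau$-path, or it moves one step later and the induction hypothesis applies. Finally, $t'$ is probed by (i).
\end{proof}

\begin{corollary}\label{cor:probe}
Let $q$ and $p'$ be probed processes with $q \wto{c} q' \simeq p'$. Then $q \Rightarrow^+ q'$ and $q'$ is probed.
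\end{corollary}
\begin{proof}
A $d$-transition of $q'$ would give $p' \Rightarrow\xto{d}$, contradicting Lemma~\ref{lem:probe}(i). So Lemma~\ref{lem:probe}(iv) applies.
\end{proof}

\subsection{Replaying transitions}

\begin{lemma}\label{lem:replay}
Let $t \xto{a} t'$ be a transition between templates.
\begin{enumerate}
\item There is a transition $t[Q] \xto{a} q'$ with $q' \simeq t'[Q]$.
\item If $t$ is probed and $a \in B$, then $t[Q] \xto{a} t'[Q]$ or $t \xto{c}\xto{a} t'$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on the derivation. Prefixes are immediate, and sums and recursive terms inherit both claims.

Let $t = Y \in W$. For (i), by induction $\hat S_Y[Q] \xto{a} q'' \simeq t'[Q]$. We conclude because $\hat S_Y[Q] \approx \hat S'_Y[Q]$, and the latter is the unfolding of $Q(Y)$. For (ii), since $a \neq c$ we have $S_Y \xto{a} t'$, so $Y \xto{c} S_Y + d.0 \xto{a} t'$.

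Let $t = f(\vec t\,)$ with $f$ static. For (i), apply the same rule to the transitions given by induction, and use Lemma~\ref{lem:static}. For (ii), the premises are labelled in $B$. If they all satisfy the first alternative, so does the conclusion. Otherwise $t_i \xto{c}\xto{a_i} t'_i$ for some premise. Forward this $c$-transition and then apply the same rule, which leads to $t'$.
\end{proof}

\subsection{A fully consistent equivalence}

Let $\mathbb M$ be the transition system of probed processes and transitions labelled in $B$. Let $\mathcal R$ be the equivalence on $\mathbb M$ generated by
\begin{itemize}
\item[(a)] the pairs $p \simeq q$ of probed processes, where $\simeq$ is still computed in the whole language, and
\item[(b)] the pairs $(t[P],t[Q])$, for probed templates $t$.
\end{itemize}
The sets $\Exit$ and $\Div$ now refer to $\mathcal R$ and $\mathbb M$. For each class $K$, we further put
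\[ \Probe(K) = \{\, p \in K \mid p \wto{c} p' \text{ for some } p' \in K \,\}. \]

\begin{lemma}\label{lem:classes}
The equivalence $\mathcal R$ is consistent. Moreover, for each class $K$, either $\Div(K) \in \{\emptyset,K\}$, or every $q \in K$ satisfies $q \Rightarrow^+ q'$ for some $q' \in K$.
\end{lemma}
\begin{proof}
A subset of $K$ that separates no generating pair is $\emptyset$ or $K$. Pairs of type (a) are not separated by $\Exit$ or $\Div$, by Lemmas~\ref{lem:lift} and~\ref{lem:probe}(i). They are not separated by $\Probe$ either, by Lemma~\ref{lem:lift} and Corollary~\ref{cor:probe}. For type (b), the roles of $S$ and $S'$ are symmetric, so it suffices to pass from $t[P]$ to $t[Q]$. In each case, we first lift the given path from $t[P]$ to a path from $t$.

\emph{Exits.} Let $t[P] \in \Exit(K,a,K')$. We use induction on the length of the path. Let $t \xto{b} t_1$ be its first step. Then $t_1$ is probed, and Lemma~\ref{lem:replay}(i) gives $t[Q] \xto{b} q_1 \simeq t_1[Q]$, with $q_1$ probed. So $q_1 \R t_1[P]$. If this step is the last one, we are done. Otherwise $t_1[Q]$ lies in $\Exit(K,a,K')$ by induction, hence so does $q_1$ by case (a), and so does $t[Q]$.

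\emph{Probes.} Let $t \wto{c} t'$, with $t[P]$ and $t'[P]$ in $K$. As $t'[P]$ is probed, $t' \nxto{d}$, so $t'$ is probed by Lemma~\ref{lem:probe}(iv). By induction on the path, Lemmas~\ref{lem:replay}(i) and~\ref{lem:lift} give $t[Q] \wto{c} q' \simeq t'[Q]$. By Corollary~\ref{cor:probe}, $q'$ is probed, so $q' \R t'[Q] \R t'[P]$. Thus $t[Q] \in \Probe(K)$.

It follows that $\Probe(K)$ is $\emptyset$ or $K$. If it is $K$, the second alternative of the lemma holds by Corollary~\ref{cor:probe}.

\emph{Divergence.} Suppose that $\Probe(K) = \emptyset$, and let $t = t_0 \xto{\tau} t_1 \xto{\tau} \cdots$, with all $t_n[P]$ in $K$. All $t_n$ are probed. We cannot have $t_n \xto{c}\xto{\tau} t_{n+1}$, as this would put $t_n[P]$ in $\Probe(K)$. By Lemma~\ref{lem:replay}(ii), $t_n[Q] \xto{\tau} t_{n+1}[Q]$ for all $n$. Hence $t[Q] \in \Div(K)$, and the first alternative holds.
\end{proof}

\begin{lemma}\label{lem:full}
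The relation $\mathcal R$ is contained in a fully consistent equivalence on $\mathbb M$.
\end{lemma}
\begin{proof}
Draw an edge from $K$ to $K'$ when some $\tau$-transition leads from $K$ to $K'$, and merge the classes in each strongly connected component of this graph. By consistency of $\mathcal R$, every state of a merged class $L$ reaches every $\mathcal R$-class in $L$ by $\tau$-transitions inside $L$. So the merged equivalence is consistent.

If $L$ contains at least two $\mathcal R$-classes, going back and forth between them shows that $\Div(L) = L$. Otherwise $L$ is an $\mathcal R$-class, and every $\tau$-path between two of its states stays inside it. Both alternatives of Lemma~\ref{lem:classes} then give $\Div(L) \in \{\emptyset,L\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
The first claim is Lemma~\ref{lem:static}.

For the second, each transition of $P(X)$ in $\mathbb M$ has the form $P(X) \xto{a} t'[P]$, with $X \xto{a} t'$ and $t'$ probed. By Lemma~\ref{lem:replay}(i), it is matched by some $Q(X) \xto{a} q'$ with $q' \R t'[P]$. The converse holds by symmetry. By Lemma~\ref{lem:full}, $P(X)$ and $Q(X)$ are therefore rooted divergence-preserving branching bisimilar as states of $\mathbb M$.

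Finally, erase the probes by replacing each $m(t)$ with $t$, hereditarily. This is well defined on probed terms, because the prefix $c$ is not neutral, and it commutes with substitution. In $\mathbb M$, the processes $m(p)$ and $p$ have the same transitions, and only rules labelled entirely in $B$ are used. The latter also holds for erased processes. By induction on derivations, erasure is thus a functional bisimulation from $\mathbb M$ to $\Proc$. It maps $P(X)$ to $\rec{X}{S}$ and $Q(X)$ to $\rec{X}{S'}$, so $\rec{X}{S} \approx \rec{X}{S'}$.
\end{proof}

\end{document}
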